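\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Avoiding the zero-power trap without losing power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Standard tests for correlation of regression errors can have power tending to zero as the correlation becomes strong. A remedy due to Preinerstorfer restores limiting power one and keeps the optimality of the initial test approximately, at the price of some power. We determine when this price need not be paid. For a point-optimal or locally best invariant test, optimality can be kept exactly if and only if the difference between the ordinary and the generalized least squares estimator (in the local case, its derivative) has rank at least three. For spatial and serial autoregressive errors, under explicit dimension conditions, the same rank condition yields a test with exact size, limiting power one, and strictly greater power than the initial test at \emph{every} alternative. The construction uses a Stein effect in the regression coefficients. The new tests are not translation invariant, and their power tends to one only locally uniformly in these coefficients. Both features are shown to be unavoidable.
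\end{abstract}

\section{Introduction}\label{sec:intro}

The Durbin-Watson test and the Cliff-Ord test are the usual tools for detecting serial and spatial correlation in regression errors. They are used because they are, exactly or nearly, the best invariant tests against weak correlation. Against strong correlation they can fail completely: for certain design matrices their power tends to zero as the correlation parameter approaches its upper limit.

This \emph{zero-power trap} was found by \cite{K85} for serial correlation and by \cite{K05} for spatial correlation. General theories are due to \cite{M10} and \cite{PP17}, and the set of affected designs is studied in \cite{M12} and \cite{P18}. The last article also contains the strongest remedy known to us. Adapting the power enhancement principle of \cite{FLY15}, see also \cite{KP19}, it lowers the level of the initial test by $\varepsilon$ and spends the amount saved on a small additional rejection region. The resulting test has limiting power one. As $\varepsilon\to0$, its power function approaches that of the initial test away from the upper limit.

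That remedy involves a trade-off. If the initial test is an optimal invariant test, then every other invariant test of the same size is strictly worse at the very alternative for which the initial test was chosen. It therefore looks as if approximate preservation of optimality were the most one can ask for. We show that this is not so. The trade-off typically disappears once there are three or more regressors, provided that translation invariance is given up.

\smallskip

Section~\ref{sec:fram} sets out the framework and introduces a rank $r(\rho)$ that measures by how much ordinary and generalized least squares differ. Section~\ref{sec:trap} recalls the main theorem of \cite{P18} and lists the properties that we require of a modified test.

Section~\ref{sec:main} contains the general results. Theorem~\ref{thm:exact} starts from an arbitrary invariant test and an arbitrary target $\rho_*$. It provides a modification that has the size, limiting power and approximation properties obtained in \cite{P18} and is, in addition, strictly more powerful at $\rho_*$. There is one exception: the initial test is optimal at $\rho_*$ and $r(\rho_*)\le2$. In that case no modification whatsoever avoids a loss. Theorem~\ref{thm:dom} gives a condition under which power can be raised at all alternatives simultaneously. In Section~\ref{sec:ex} we verify this condition for the Cliff-Ord test, the Durbin-Watson test, and the optimal invariant tests in the two underlying models. Section~\ref{sec:concl} concludes, and the proofs are in Appendices~\ref{app:fram}--\ref{app:ex}.

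The threshold three comes from the phenomenon discovered by \cite{S56}, whose shrinkage function we use. That a best invariant \emph{test} can be inadmissible in three or more dimensions was shown by \cite{PS71}. Admissibility of invariant procedures in two-dimensional location problems is due to \cite{BF74}. Our negative result is of the same type as theirs, and we prove it directly by the method of \cite{B51}. What is new here, to our knowledge, is that a Stein effect is present in the classical tests for correlation, that it can be exploited for all $\rho$ at once with exact size, and that it is large enough to pay for removing the trap.

\section{Framework}\label{sec:fram}

\subsection{Model and testing problem}

The setting is that of \cite{P18}. We observe
\[
\mathbf y=X\beta+\mathbf u,\qquad \mathbf u\sim N(0,\sigma^2\Sigma(\rho)),
\]
with unknown $\beta\in\R^k$, $\sigma>0$ and $\rho\in[0,a)$, where $0<a<\infty$. The matrix $X\in\R^{n\times k}$ has rank $k\ge1$, and $m:=n-k\ge2$. The known function $\Sigma$ has positive definite values, and $\Sigma(0)=I_n$. We test $\rho=0$ against $\rho>0$ at a fixed level $\alpha\in(0,1)$. A test is a Borel function $\R^n\to[0,1]$, and $E_{\beta,\sigma,\rho}$ denotes expectation. After a linear change of $\beta$ we may and do assume $X'X=I_k$.

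\subsection{Notation, invariance and optimal invariant tests}

The rows of $C_X\in\R^{m\times n}$ form an orthonormal basis of $\spn(X)^\perp$. We write $\Pi_{\cU}$ for the orthogonal projection onto a subspace $\cU$, and $\upsilon$ for the uniform distribution on the unit sphere $S^{m-1}$. For $y$ outside the null set $\spn(X)$ put
\[
b=X'y,\qquad z=C_Xy,\qquad s=z/\|z\|,\qquad t=b/\|z\|.
\]
A test is \emph{invariant} if it is unchanged by all maps $y\mapsto\gamma y+X\theta$ with $\gamma\ne0$. It is then an even function of $s$, and its power does not depend on $(\beta,\sigma)$. A test is \emph{scale invariant} if this holds for $\theta=0$. It is then an even function of $(s,t)$.

Define
\[
Q_\rho=(C_X\Sigma(\rho)C_X')^{-1},\qquad A_\rho=X'\Sigma(\rho)C_X'Q_\rho,
\]
and, for $\rho>0$,
\[
B_\rho=(I_m-Q_\rho)/\rho,\qquad D_\rho=A_\rho/\rho .
\]
If $\Sigma$ is differentiable at $0$, the last two matrices converge to $B_0:=C_X\dot\Sigma(0)C_X'$ and $D_0:=X'\dot\Sigma(0)C_X'$ as $\rho\to0$. We set
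\[
T_\rho(s)=s'B_\rho s,\qquad q_\rho(s)=s'Q_\rho s=1-\rho T_\rho(s),\qquad r(\rho)=\rank(D_\rho).
\]
With $P=\Sigma^{-1}(\rho)$, block inversion gives
\begin{equation}\label{eq:block}
\begin{aligned}
A_\rho&=-(X'PX)^{-1}X'PC_X',\\
Q_\rho&=C_X\big[P-PX(X'PX)^{-1}X'P\big]C_X'.
\end{aligned}
\end{equation}
The ordinary least squares estimator is $b$ and the generalized one is $b-A_\rho z$. Thus $r(\rho)$ is the rank of their difference if $\rho>0$, and $r(0)$ is the rank of its derivative. Clearly $r(\rho)\le\min(k,m)$.

The density in the next lemma is classical, see \cite{Ka80}. The second assertion will allow us to compare tests conditionally on a single vector that carries all the dependence on $\beta$ and $\sigma$.

\begin{lemma}\label{lem:rep}
Under $(\beta,\sigma,\rho)$ the statistic $s$ has $\upsilon$-density $\det(Q_\rho)^{1/2}q_\rho^{-m/2}$, and
\[
t=A_\rho s+q_\rho(s)^{1/2}\boldsymbol\zeta
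\]
for a random vector $\boldsymbol\zeta$ that is independent of $s$.
\end{lemma}

Let $B\in\R^{m\times m}$ be symmetric and not a multiple of $I_m$. There is a unique $\kappa\in(\lambda_{\min}(B),\lambda_{\max}(B))$ such that
\[
\varphi_B=\mathbf 1\{s'Bs>\kappa\}
\]
has size $\alpha$ \citep[Lemma~2.2]{P18}. We call $\rho_*\in[0,a)$ a \emph{target} if $B_{\rho_*}$ is not a multiple of $I_m$. For $\rho_*=0$ this includes the requirement that $\Sigma$ be differentiable at $0$. The test $\varphi_{B_{\rho_*}}$ is called \emph{optimal at $\rho_*$}. It is the point-optimal invariant test if $\rho_*>0$, and the locally best invariant test if $\rho_*=0$ \citep{KH85}. If $B_{\rho_*}$ is a multiple of $I_m$, all invariant tests of size $\alpha$ have the same power (or slope) at $\rho_*$, so there is no optimality to preserve.

\section{The zero-power trap and the price of avoiding it}\label{sec:trap}

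\begin{assumption}\label{as:1}
As $\rho\to a$ we have $\Sigma(\rho)/\lambda_{\max}(\Sigma(\rho))\to ee'$ for some $e\notin\spn(X)$, and $\liminf\lambda_{\max}(\Sigma(\rho))>0$.
\end{assumption}

The first part is what \cite{P18} assumes. The second part only fixes the meaning of $\sigma$. It can always be achieved by dividing $\Sigma(\rho)$ by its largest eigenvalue, which changes neither the set of distributions nor the power function of any invariant test.

Put $v=C_Xe/\|C_Xe\|$. Under Assumption~\ref{as:1} the law of $s$ concentrates at $\pm v$ as $\rho\to a$. The power of $\varphi_B$ therefore tends to zero whenever $v'Bv<\kappa$, which is the zero-power trap. On the other hand, let
\[
\cC(x)=\{s:|s'v|>c_x\},\qquad \upsilon(\cC(x))=x\in(0,1),
\]
be the pair of caps of mass $x$ around $\pm v$. A test that rejects on $\cC(x)$ has limiting power one. Both facts are from \cite{PP17}. The result we set out to improve is the following.

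\begin{theorem}[\citealp{P18}, Proposition~4.5 and Theorem~4.6]\label{thm:old}
Suppose Assumption~\ref{as:1} holds. Let $\varphi_{\alpha'}$, $\alpha'\in(0,1)$, be invariant tests of size $\alpha'$ that are left-continuous in $\alpha'$ in the sense of almost everywhere convergence. For $\varepsilon\in(0,\alpha)$ put $\varphi^*_\varepsilon=\max(\varphi_{\alpha-\varepsilon},\mathbf 1_{\cC(x)})$, with the largest $x$ that gives size $\alpha$. Then the power of $\varphi^*_\varepsilon$ tends to one as $\rho\to a$. As $\varepsilon\to0$, it converges to the power of $\varphi_\alpha$ uniformly on each set of parameters on which $\Sigma(\rho)$ has bounded condition number.
\end{theorem}

We want to keep these conclusions. Given an invariant test $\varphi$ of size $\alpha$, we call $\psi$ an \emph{$\varepsilon$-repair} of $\varphi$ if it has the following properties.
\begin{enumerate}[{R}.1:]
\item $E_{\beta,\sigma,0}(\psi)=\alpha$ for all $\beta$ and $\sigma$.
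\item $E_{\beta,\sigma,\rho}(\psi)\to1$ as $\rho\to a$, uniformly on every set on which $\|\beta\|/\sigma$ is bounded.
\item $E_{\beta,\sigma,\rho}|\psi-\varphi|\le\varepsilon\,[\lambda_{\max}(\Sigma(\rho))/\lambda_{\min}(\Sigma(\rho))]^{m/2}$ for all $\beta,\sigma,\rho$.
\item $\psi$ is scale invariant, and it is non-randomized if $\varphi$ is.
\end{enumerate}

Tests are compared as follows, all inequalities being required for \emph{every} $\beta$ and $\sigma$.
\begin{itemize}
\item For $\rho_*>0$, $\psi$ is \emph{no worse} than $\varphi$ at $\rho_*$ if $E_{\beta,\sigma,\rho_*}(\psi-\varphi)\ge0$. It is \emph{better} at $\rho_*$ if the inequality is strict.
\item $\psi$ is \emph{no worse} at $0$ if $\liminf_{\rho\downarrow0}\rho^{-1}E_{\beta,\sigma,\rho}(\psi-\varphi)\ge0$. It is \emph{better} at $0$ if $E_{\beta,\sigma,\rho}(\psi-\varphi)>0$ on an interval $(0,\rho_1]$ that does not depend on $(\beta,\sigma)$.
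\item $\psi$ \emph{dominates} $\varphi$ if $E_{\beta,\sigma,\rho}(\psi-\varphi)>0$ for all $\rho\in(0,a)$.
\end{itemize}

\begin{remark}\label{rem:price}
Let $\varphi$ be optimal at $\rho_*$. By the uniqueness part of the Neyman-Pearson lemma, an invariant level $\alpha$ test that is no worse at $\rho_*$ equals $\varphi$ almost everywhere. Hence, if $\varphi$ is trapped, the test in Theorem~\ref{thm:old} loses power at the target for every $\varepsilon$. The same is true of every other invariant remedy.
\end{remark}

\section{Avoiding the zero-power trap without loss}\label{sec:main}

\subsection{Exact preservation of optimality}

Our first result needs no structure on $\Sigma$ beyond Assumption~\ref{as:1}. It also needs only a single initial test, not a family.

\begin{theorem}\label{thm:exact}
Suppose Assumption~\ref{as:1} holds. Let $\varphi$ be an invariant test of size $\alpha$, and let $\rho_*\in[0,a)$ be a target.
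\begin{enumerate}
\item Suppose that $r(\rho_*)\ge3$, or that $\varphi$ is not almost everywhere equal to the test that is optimal at $\rho_*$. Then for every $\varepsilon>0$ there is an $\varepsilon$-repair of $\varphi$ that is better than $\varphi$ at $\rho_*$.
\item In the remaining case, every level $\alpha$ test, invariant or not, that is no worse than $\varphi$ at $\rho_*$ equals $\varphi$ almost everywhere.
\end{enumerate}
In particular, a trapped optimal test can be freed from the trap without loss at its target if and only if $r(\rho_*)\ge3$.
\end{theorem}

The main case of Part~1 is that of an optimal test, and the construction is then as follows. For a small $\eta>0$ let $\jb t^2=\eta^{-2}+\|t\|^2$. We add caps of mass $\eta^2/\jb t^2$ to the rejection region. We also move the boundary of the region, at its point $p$, by the amount
\[
\eta\,\frac{w(p)'t}{\jb t^2},
\]
where $w$ is a suitable odd function. A further small shift makes the conditional size given $t$ exactly $\alpha$. Under the alternative, $t$ contains the term $A_\rho s$, so the displacement is correlated with $s$. This produces a gain proportional to $(r(\rho_*)-2)\,\eta/\jb t^2$, whereas all costs are of order $\eta^2/\jb t^2$. The caps shrink as $\|t\|$ grows. They still deliver limiting power one, because $t$ stays bounded in probability as $\rho\to a$.

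\subsection{Tests that are more powerful at every alternative}

To treat all $\rho$ at once we need some regularity of $\Sigma$. The kernel condition below is the one used by \cite{M10}.

\begin{assumption}\label{as:2}
$\Sigma^{-1}$ is differentiable at $0$ and has a continuous extension to $[0,a]$. The kernel of its value at $a$ is spanned by a unit vector $e\notin\spn(X)$.
\end{assumption}

By the spectral decomposition, Assumption~\ref{as:2} implies Assumption~\ref{as:1}. Moreover, $X'\Sigma^{-1}(a)X$ is positive definite. Hence \eqref{eq:block} extends $Q_\rho$, $B_\rho$ and $D_\rho$ continuously to $[0,a]$, and the kernel of $Q_a$ is $\spn(v)$.

For a test $\varphi_B$ let
\[
\cS=\{s\in S^{m-1}: s'Bs=\kappa,\ Bs\ne\kappa s,\ s\ne\pm v\}
\]
be the smooth part of the boundary of its rejection region, with $\pm v$ removed. We say that $\varphi_B$ has the \emph{three-point property at} $\rho_*\in[0,a]$ if there are $s_0,s_1,s_2\in\cS$ such that, for all $\rho\in[0,a]$,
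\begin{equation}\label{eq:three}
T_\rho(s_1)+T_\rho(s_2)\ge2T_\rho(s_0),\qquad\text{and}\qquad T_\rho(s_1)\ne T_\rho(s_2)\ \text{ if }\rho\ne\rho_*.
\end{equation}
This property involves observable quantities only. It allows a gain at $\rho_*$ to be spread over all other values of $\rho$.

\begin{theorem}\label{thm:dom}
Suppose that Assumption~\ref{as:2} holds, that $m\ge3$, and that $\varphi_B$ has the three-point property at $\rho_*\in[0,a]$. Suppose further that
\[
r(\rho_*)\ge3\qquad\text{or}\qquad B_{\rho_*}\text{ is not a linear combination of $I_m$ and $B$}.
\]
Then for every $\varepsilon>0$ there is an $\varepsilon$-repair of $\varphi_B$ that dominates $\varphi_B$. In the second case it can be chosen invariant.
\end{theorem}

\subsection{What cannot be achieved}

By Remark~\ref{rem:price}, a lossless repair of an optimal test cannot be invariant. The restriction on $\|\beta\|/\sigma$ in R.2 cannot be dropped either, as the Hunt-Stein theorem would lead one to expect.

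\begin{proposition}\label{prop:nonunif}
Let $\varphi$ be optimal at the target $\rho_*$, and let $\psi$ be a level $\alpha$ test that is no worse at $\rho_*$. Then there is a sequence $\beta_j$ such that $E_{\beta_j,\sigma,\rho}|\psi-\varphi|\to0$ for every $\sigma$ and $\rho$.
\end{proposition}

The origin plays no special role in R.2. Applying the test to $y-X\beta_0$ replaces $\|\beta\|$ by $\|\beta-\beta_0\|$, for any $\beta_0$ fixed in advance.

\section{Spatial and serial correlation}\label{sec:ex}

In both leading models the precision matrix has the form
\begin{equation}\label{eq:quad}
\Sigma^{-1}(\rho)=I_n-\rho M+\rho^2N .
\end{equation}

In the \emph{spatial error model}, $W$ is a nonnegative irreducible matrix with zero diagonal, $1/a$ is its Perron root, and $e$ is its normalized Perron vector. Here $M=W+W'$ and $N=W'W$. The test that is optimal at $0$ is the Cliff-Ord test.

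In the \emph{AR(1) model}, $\Sigma_{ij}(\rho)=\rho^{|i-j|}/(1-\rho^2)$, $a=1$, and $e$ is proportional to $(1,\dots,1)'$. Here $M_{ij}=\mathbf 1\{|i-j|=1\}$ and $N=I_n-J$, where $J=\operatorname{diag}(1,0,\dots,0,1)$. The Durbin-Watson test is $\varphi_B$ with $B=C_X(M+J)C_X'$.

In both models Assumption~\ref{as:2} holds as soon as $e\notin\spn(X)$.

\begin{theorem}\label{thm:ex}
Let $e\notin\spn(X)$. In the AR(1) model suppose that $n\ge4k+8$. In the spatial error model suppose that some $Y\in\R^{n\times2}$ satisfies
\begin{equation}\label{eq:rank}
\rank(X,MX,NX,Y,MY,NY)=\rank(X,MX,NX)+6 .
\end{equation}
Then the following holds for every $\alpha\in(0,1)$.
\begin{enumerate}
\item Every $\rho_*\in[0,a)$ is a target. For the test $\varphi$ that is optimal at $\rho_*$, the following are equivalent:
\begin{enumerate}[(a)]
\item $r(\rho_*)\ge3$;
\item for every $\varepsilon>0$, some $\varepsilon$-repair of $\varphi$ dominates $\varphi$;
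\item some level $\alpha$ test that is not almost everywhere equal to $\varphi$ is no worse at $\rho_*$.
\end{enumerate}
\item In the AR(1) model, if $\rank(X,MX,J)\ge k+3$, then for every $\varepsilon>0$ the Durbin-Watson test is dominated by an $\varepsilon$-repair. The repair can be chosen invariant unless $\spn(J)\subseteq\spn(X)$.
\end{enumerate}
\end{theorem}

The next result shows that these rank conditions are mild.

\begin{proposition}\label{prop:gen}
\begin{enumerate}
\item In the spatial error model let $j_*$ be the largest $j$ such that $(Z,MZ,NZ)$ has rank $3j$ for some $Z\in\R^{n\times j}$. If $j_*\ge3k+2$, then \eqref{eq:rank} holds for every $X$. If $j_*\ge k+2$, then \eqref{eq:rank} holds and $r(\cdot)\equiv k$ for Lebesgue almost every $X$. If $W$ is symmetric with at least $3j$ distinct eigenvalues, then $j_*\ge j$.
\item In the AR(1) model with $n\ge2k+2$, almost every $X$ satisfies $\rank(X,MX,J)=2k+2$ and $r(\cdot)\equiv k$.
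\end{enumerate}
\end{proposition}

\begin{remark}
Let $W$ be symmetric with at least $3k+6$ distinct eigenvalues. For each $\alpha$, the Cliff-Ord test is trapped on a nonempty open set of designs \citep[Proposition~3.6 and Remark~3.7]{P18}. If $k\ge3$, then for almost all of these designs the trap can be removed while power increases at every alternative. If $k\le2$, this is possible for none of them. In particular, some loss is unavoidable in the numerical example of \cite{P18}, where $k=1$. The Durbin-Watson test is in general only approximately optimal, which explains why Part~2 of Theorem~\ref{thm:ex} applies to almost every design for each $k\ge1$.
\end{remark}

\section{Conclusion}\label{sec:concl}

Whether an optimal invariant test can be freed from the zero-power trap at no cost is decided by one rank. If $r(\rho_*)\le2$, a loss at the target is unavoidable, and approximate preservation as in \cite{P18} is all that can be had. If $r(\rho_*)\ge3$, the loss can be turned into a gain. In the two leading models, under the conditions of Theorem~\ref{thm:ex}, the gain extends to the entire alternative.

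These are finite-sample existence results. The tuning constant $\eta$ has to be sufficiently small, and the gain guaranteed by our proofs for moderate $\rho$ is small as well. We have not studied numerically how large the gain can be made.

\begin{center}\LARGE\textbf{Appendices}\end{center}
\appendix

\section{Proofs for results in Section~\ref{sec:fram}}\label{app:fram}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
We have $z/\sigma\sim N(0,Q_\rho^{-1})$. By Gaussian regression, $b-A_\rho z$ is independent of $z$. In polar coordinates, $(\|z\|/\sigma,s)$ has a density proportional to $x^{m-1}\exp(-x^2q_\rho(s)/2)$. Substituting $\chi=q_\rho(s)^{1/2}\|z\|/\sigma$ shows that $\chi$ and $s$ are independent and that $s$ has the stated density. Take $\boldsymbol\zeta=(b-A_\rho z)/(\sigma\chi)$.
\end{proof}

The condition number of $Q_\rho$ is at most that of $\Sigma(\rho)$. Hence we also obtain
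\begin{equation}\label{eq:densbound}
\det(Q_\rho)^{1/2}q_\rho^{-m/2}\le[\lambda_{\max}(\Sigma(\rho))/\lambda_{\min}(\Sigma(\rho))]^{m/2}.
\end{equation}

\section{Proofs for results in Section~\ref{sec:main}}\label{app:main}

\subsection{The boundary of the rejection region}

Fix a test $\varphi_B$ and put
\[
u(z)=z'(B-\kappa I_m)z,\qquad \Phi=\{s\in S^{m-1}:u(s)>0\}.
\]
The form $u$ is indefinite. For $m\ge3$ the set $\cS=-\cS$ is a nonempty smooth manifold of dimension $m-2$, and it is relatively open in $\{s\in S^{m-1}:u(s)=0\}$.

\begin{lemma}\label{lem:div}
Let $m\ge3$. Every homogeneous polynomial that vanishes on $\cS$ is divisible by $u$. In particular, $\cS$ spans $\R^m$, and a symmetric matrix whose quadratic form is constant on $\cS$ is a linear combination of $I_m$ and $B$.
\end{lemma}

\begin{proof}
By continuity and homogeneity, the polynomial vanishes wherever $u=0$ and $\nabla u\ne0$. Choose linear coordinates with $u=x_1^2-u_1(x_2,\dots,x_m)$. Then $u_1>0$ on a nonempty open set. Division by $u$ with respect to $x_1$ leaves a remainder $r_1x_1+r_0$, where $r_0,r_1$ are polynomials in $x_2,\dots,x_m$. On that open set the remainder vanishes at both $x_1=\pm u_1^{1/2}$. Hence $r_0=r_1=0$. The last two claims are the cases of degree one and two.
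\end{proof}

\begin{lemma}\label{lem:collar}
Let $\cS_0=-\cS_0$ be a compact subset of $\cS$, and let $\omega$ be a positive multiple of surface measure on $\cS$. For all small $h>0$ there is a continuous injection $\Gamma:[-h,h]\times\cS_0\to S^{m-1}$ such that:
\begin{enumerate}[(i)]
\item $\Gamma(0,p)=p$ and $\Gamma(\tau,-p)=-\Gamma(\tau,p)$;
\item $\Gamma(\tau,p)\in\Phi$ if and only if $\tau>0$;
\item $\Gamma$ is Lipschitz in $\tau$, uniformly in $p$;
\item $\Gamma$ maps the measure $d\tau\,\omega(dp)$ to the restriction of $\upsilon$ to the image of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Theta(x,p)=\exp(xB)p/\|\exp(xB)p\|$ is the flow of the vector field $Bs-(s'Bs)s$. Along this flow $s'Bs$ has derivative $2\|Bs-(s'Bs)s\|^2$, which is positive on every orbit through $\cS$. Each such orbit therefore meets $\cS$ exactly once, and transversally. Thus $\Theta$ is a diffeomorphism from $\R\times\cS$ onto an open set. It pulls $\upsilon$ back to $\mathcal J(x,p)\,dx\,\omega(dp)$, where $\mathcal J$ is continuous, positive and even in $p$. On $[-1,1]\times\cS_0$ the function $\mathcal J$ lies between two positive constants. Put $\tau(x,p)=\int_0^x\mathcal J(x',p)\,dx'$ and $\Gamma(\tau(x,p),p)=\Theta(x,p)$.
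\end{proof}

\subsection{The construction}

For $\xi\in\R^k$ with $\|\xi\|\le1$, and for $q>0$, let
\[
d_\xi(q)=1-\|\xi\|^2+q\|\xi\|^2,\qquad F_\xi(q)=q^{-m/2}/d_\xi(q).
\]
The function $F_\xi$ is strictly decreasing and strictly log-convex, hence strictly convex, and $F_\xi(1)=1$. For $p\in\cS$, writing $q=q_\rho(p)$, define
\begin{align*}
H(\rho,\xi,p)&=-T_\rho(p)\int_0^1F_\xi'\big(1-\lambda\rho T_\rho(p)\big)\,d\lambda,\\
Z(\rho,\xi,p)&=F_\xi(q)\Big(I_k-\frac{2q\,\xi\xi'}{d_\xi(q)}\Big)D_\rho p .
\end{align*}
Then $\rho H=F_\xi(q)-1$. For fixed $(\rho,\xi)$, $H$ is a strictly increasing and convex function of $T_\rho(p)$, and it is strictly convex if $\rho>0$. As functions of $p$, $H$ is even and $Z$ is odd.

A \emph{gain function} is a finite sum
\[
L(\rho,\xi)=\sum_j\big[\gamma_jH(\rho,\xi,p_j)+w_j'Z(\rho,\xi,p_j)\big]
\]
with $p_j\in\cS$, $w_j\in\R^k$, $\gamma_j\in\R$ and $\sum_j\gamma_j=0$. We call it \emph{even} if all $w_j$ vanish. Linear combinations of gain functions are gain functions.

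\begin{proposition}\label{prop:constr}
Suppose that Assumption~\ref{as:1} holds and $m\ge3$. Let $K\subseteq(0,a)$ be a set on which $B_\rho$ and $D_\rho$ are bounded, and such that $\inf_{\rho\in K}q_\rho(p)>0$ for each $p\in\cS$. Suppose that some gain function satisfies
\[
\inf\{L(\rho,\xi):\rho\in K,\ \|\xi\|\le1\}>0.
\]
Then for every $\varepsilon>0$ there is a non-randomized $\varepsilon$-repair $\psi$ of $\varphi_B$ such that $E_{\beta,\sigma,\rho}(\psi-\varphi_B)>0$ for all $\beta$, all $\sigma$ and all $\rho\in K$. If $L$ is even, $\psi$ can be chosen invariant.
\end{proposition}

\begin{proof}
\emph{Step 1: smoothing.} Let $O_j$ be the intersection of $\cS$ with a small closed ball around $p_j$, and let $\cS_0=\bigcup_j(O_j\cup-O_j)$. If the balls are small, then $\cS_0$ is compact and $q_\rho$ is bounded away from zero on $\cS_0$, uniformly in $\rho\in K$. Normalize $\omega$ by $\omega(\cS_0)=1$. All integrals with respect to $\omega$ below are over $\cS_0$. Put
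\[
\gamma=\sum_j\gamma_j\frac{\mathbf 1_{O_j}+\mathbf 1_{-O_j}}{2\omega(O_j)},\qquad
w=\sum_jw_j\frac{\mathbf 1_{O_j}-\mathbf 1_{-O_j}}{2\omega(O_j)} .
\]
These functions are bounded and have integral zero. The first is even and the second is odd. Near the points $p_j$, $H$ and $Z$ are Lipschitz in $p$, uniformly in $\rho\in K$ and $\xi$. For small enough balls there is therefore an $L_*>0$ with
\begin{equation}\label{eq:L}
\int(\gamma H+w'Z)\,d\omega\ge L_*\qquad\text{for all }\rho\in K,\ \|\xi\|\le1 .
\end{equation}
Fix such balls. Take $\Gamma$ from Lemma~\ref{lem:collar} and call its image the \emph{collar}. Choose $h$ so small that the collar, which is compact, does not contain $\pm v$, and that $q_\rho$ is bounded away from zero on it, uniformly in $\rho\in K$.

From now on, $C$ and the constants implied by $O(\cdot)$ may depend on the objects fixed so far. They do not depend on $\rho\in K$, on $p$, or on the quantities $\eta$ and $\zeta$ introduced below.

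\smallskip
\emph{Step 2: the test.} For $\eta\in(0,1)$ put
\[
\jb t=(\eta^{-2}+\|t\|^2)^{1/2},\qquad \pi(t)=\eta^2/\jb t^2,\qquad \mu(x)=\upsilon(\cC(x)\setminus\Phi).
\]
The function $\mu$ is nondecreasing and $1$-Lipschitz, and $\mu(x)\le x$. Let
\[
g(p,t)=\eta\,\frac{w(p)'t+\gamma(p)}{\jb t^2}-\mu(\pi(t)).
\]
Then $|g|\le C\eta/\jb t\le C\eta^2$ and $\pi\le\eta^4$. For small $\eta$ we thus have $|g|<h$, and $\cC(\eta^4)$ does not meet the collar. Define
\[
\psi(s,t)=\begin{cases}
1&\text{if }s\in\cC(\pi(t)),\\
\mathbf 1\{\tau+g(p,t)>0\}&\text{if }s=\Gamma(\tau,p),\\
\varphi_B(s)&\text{otherwise,}
\end{cases}
\]
and $\psi=0$ on $\spn(X)$. Since $g(-p,-t)=g(p,t)$, R.4 holds. For every $t$,
\[
\int\big(\psi(s,t)-\varphi_B(s)\big)\,\upsilon(ds)=\mu(\pi(t))+\int g(p,t)\,\omega(dp)=0 .
\]
Under $\rho=0$ the statistic $s$ is uniform and independent of $t$, so R.1 follows. The two tests can differ only if $s$ lies in a set of $\upsilon$-measure at most $C\eta^2$ that does not depend on $t$. By \eqref{eq:densbound}, R.3 holds for small $\eta$.

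For R.2 let $\lambda=\lambda_{\max}(\Sigma(\rho))$ and $\mathbf u_*=\mathbf u/(\sigma\lambda^{1/2})$. The law of $\mathbf u_*$ does not depend on $(\beta,\sigma)$. As $\rho\to a$, it converges weakly to that of $\mathbf Ge$, with $\mathbf G$ standard normal. Hence $|s'v|\to1$ in probability. Since $\liminf\lambda>0$, the vector
\[
t=\big(\lambda^{-1/2}\beta/\sigma+X'\mathbf u_*\big)/\|C_X\mathbf u_*\|
\]
is bounded in probability, uniformly for bounded $\|\beta\|/\sigma$. As $\pi$ is bounded away from zero on bounded sets, the probability that $s\in\cC(\pi(t))$ tends to one with the same uniformity. This is R.2.

\smallskip
\emph{Step 3: conditioning.} Fix $\rho\in K$ and $\zeta\in\R^k$. Put
\[
R=\jb\zeta\ge1/\eta,\qquad \xi=\zeta/R,\qquad t(s)=\rho D_\rho s+q_\rho(s)^{1/2}\zeta,\qquad f=q_\rho^{-m/2},
\]
and
\[
\Delta=\int\big[\psi(s,t(s))-\varphi_B(s)\big]f(s)\,\upsilon(ds).
\]
By Lemma~\ref{lem:rep}, the difference in power is $\det(Q_\rho)^{1/2}$ times an average of $\Delta$ over $\zeta$. It therefore suffices to prove, for all small $\eta$,
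\begin{equation}\label{eq:goal}
\Delta\ge\frac{\rho\eta}{R^2}\,(L_*-C\eta).
\end{equation}

Choose $c_0\in(0,1/2]$ and $C_0\ge2$ such that, for all $\rho\in K$, we have $\|A_\rho\|\le C_0$, and $c_0\le q_\rho^{1/2}\le C_0$ on the collar. Consider the convex set
\[
\mathcal T=\{x+\lambda\zeta:\|x\|\le C_0,\ c_0\le\lambda\le C_0\}.
\]
For $\eta\le c_0/(2C_0)$ we have $c_0R/2\le\jb t\le2C_0R$ on $\mathcal T$. Consequently, on $\mathcal T$:
\begin{itemize}
\item the first derivatives of $\jb t^{-2}$ and the second derivatives of $t/\jb t^2$ are $O(R^{-3})$;
\item $g(p,\cdot)$ is $O(\eta/R)$ and has Lipschitz constant $O(\eta/R^2)$.
\end{itemize}
Recall that $q_\rho=1-\rho T_\rho$. Whenever $c_0\le q_\rho(s)^{1/2}\le C_0$, we have $t(s)\in\mathcal T$ and $\|t(s)-\zeta\|\le C\rho R$. For such $s$ it follows that
\begin{equation}\label{eq:pi}
|\pi(t(s))-\pi(\zeta)|\le C\rho\,\pi(\zeta),\qquad |f(s)-1|\le C\rho ,
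\end{equation}
where $\pi(\zeta)=\eta^2/R^2$. Write $\Delta=\Delta_1+\Delta_2$, where $\Delta_2$ is the integral over the collar.

\smallskip
\emph{Step 4: the caps.} The term $\Delta_1$ is the integral of $f$ over the set of all $s\notin\Phi$ with $s\in\cC(\pi(t(s)))$. There is a constant $\rho_0>0$ such that, for $\rho\le\rho_0$, \eqref{eq:pi} holds on the whole sphere and $C\rho<1$. For such $\rho$,
\[
\Delta_1\ge(1-C\rho)\,\mu\big((1-C\rho)\pi(\zeta)\big)\ge\mu(\pi(\zeta))-2C\rho\,\pi(\zeta).
\]
For $\rho>\rho_0$ we have $\Delta_1\ge0\ge\mu(\pi(\zeta))-\rho\,\pi(\zeta)/\rho_0$. In both cases
\begin{equation}\label{eq:D1}
\Delta_1\ge\mu(\pi(\zeta))-C\rho\eta^2/R^2 .
\end{equation}

\smallskip
\emph{Step 5: the collar.} Fix $p\in\cS_0$. The maps $\tau\mapsto t(\Gamma(\tau,p))$ and $\tau\mapsto f(\Gamma(\tau,p))$ have Lipschitz constants $O(\rho R)$ and $O(\rho)$, respectively. Hence $G(\tau)=g(p,t(\Gamma(\tau,p)))$ is $O(\eta/R)$ and has Lipschitz constant $O(\rho\eta/R)$. The latter is less than one for small $\eta$. So $\tau+G(\tau)$ is strictly increasing and has a unique zero $\tau_*\in(-h,h)$, with
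\[
\tau_*=O(\eta/R),\qquad -\tau_*=G(\tau_*)=G(0)+O(\rho\eta^2/R^2).
\]
The fibre over $p$ contributes to $\Delta_2$ the oriented integral
\[
\int_{\tau_*}^0f(\Gamma(\tau,p))\,d\tau=-\tau_*f(p)+O(\rho\tau_*^2)=g(p,t(p))f(p)+O(\rho\eta^2/R^2).
\]

Let $q=q_\rho(p)$ and $t_0=q^{1/2}\zeta$. Then $t(p)=t_0+\rho D_\rho p$ and $\jb{t_0}^2=R^2d_\xi(q)$. The Jacobian of $t/\jb t^2$ at $t_0$ equals
\[
\frac1{R^2d_\xi(q)}\Big(I_k-\frac{2q\,\xi\xi'}{d_\xi(q)}\Big).
\]
We expand $t/\jb t^2$ to first order and $\jb t^{-2}$ to order zero around $t_0$. Both remainders are $O(\rho/R^3)$, hence $O(\rho\eta/R^2)$. Using \eqref{eq:pi} for the term involving $\mu$, we get
\begin{align*}
g(p,t(p))f(p)={}&\frac{\eta}{R^2}\Big[F_\xi(q)q^{1/2}w(p)'\zeta+\gamma(p)+\rho\big(\gamma(p)H+w(p)'Z\big)\Big]\\
&-\mu(\pi(\zeta))+O(\rho\eta^2/R^2).
\end{align*}
The first term in the brackets is odd in $p$, and the second has integral zero. Integrating with respect to $\omega$ and using \eqref{eq:L} gives
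\[
\Delta_2\ge\rho\eta L_*/R^2-\mu(\pi(\zeta))-C\rho\eta^2/R^2 .
\]
Adding \eqref{eq:D1} proves \eqref{eq:goal}.

\smallskip
\emph{Step 6: even gain functions.} If $w=0$, the test $s\mapsto\psi(s,0)$ is invariant. It satisfies R.1--R.4 by the arguments of Step~2. Its difference in power is $\det(Q_\rho)^{1/2}\Delta$, where $\Delta$ is computed with $\zeta=0$ and with $D_\rho$ replaced by $0$. This replacement does not affect \eqref{eq:L}, and Steps~3--5 used no other property of $D_\rho$ than boundedness. So \eqref{eq:goal} applies.
\end{proof}

\begin{lemma}\label{lem:point}
Let $m\ge3$. Let $\rho_*$ be a point at which $B_{\rho_*}$ and $D_{\rho_*}$ are defined and $q_{\rho_*}>0$ on $\cS$. Suppose that $T_{\rho_*}$ is not constant on $\cS$, or that $r(\rho_*)\ge3$. Then some gain function satisfies $L(\rho_*,\xi)>0$ for all $\|\xi\|\le1$. In the first case it can be chosen even.
\end{lemma}

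\begin{proof}
If $T_{\rho_*}(p_1)>T_{\rho_*}(p_2)$ for some $p_1,p_2\in\cS$, take $L=H(\cdot,\cdot,p_1)-H(\cdot,\cdot,p_2)$.

Otherwise $q_{\rho_*}$ equals a constant $q>0$ on $\cS$. By Lemma~\ref{lem:div} there is a basis $p_1,\dots,p_m\in\cS$ of $\R^m$. Put $\gamma_j=0$, and choose the $w_j$ such that $\sum_jp_jw_j'$ is the Moore-Penrose inverse of $D_{\rho_*}$. Then $\Pi=D_{\rho_*}\sum_jp_jw_j'$ is an orthogonal projection of rank $r(\rho_*)$. Since $q\|\xi\|^2\le d_\xi(q)$,
\[
L(\rho_*,\xi)=F_\xi(q)\Big(\tr\Pi-\frac{2q\,\xi'\Pi\xi}{d_\xi(q)}\Big)\ge F_\xi(q)\,\big(r(\rho_*)-2\big)>0.\qedhere
\]
\end{proof}

\subsection{The existence results}

\begin{proof}[Proof of Part 1 of Theorem~\ref{thm:exact}]
Let $B=B_{\rho_*}$. Suppose first that $\varphi=\varphi_B$ almost everywhere. Then $m\ge r(\rho_*)\ge3$, and Lemma~\ref{lem:point} supplies a gain function $L$. If $\rho_*>0$, apply Proposition~\ref{prop:constr} with $K=\{\rho_*\}$. If $\rho_*=0$, then $B_\rho\to B_0$ and $D_\rho\to D_0$ imply that $L(\rho,\cdot)\to L(0,\cdot)$ uniformly as $\rho\to0$. The proposition then applies with $K=(0,\rho_1]$ for a small $\rho_1$.

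Now suppose that $\delta=\varphi_B-\varphi$ does not vanish almost everywhere. Its positive and negative parts $\delta^+$ and $\delta^-$ have the same $\upsilon$-integral $d>0$. Let $f$ be the density of $s$ at $\rho_*$ if $\rho_*>0$. If $\rho_*=0$, let $f$ be the $\rho$-derivative of this density at $0$, which is $(m/2)T_0$ plus a constant. In both cases $f$ is bounded, and there is a constant $c$ such that $f-c$ has the sign of $u$.

Put $d'=\min(d,\varepsilon)/4$ and let $x\in(0,d')$. The measure $\upsilon$ is nonatomic on symmetric sets. We can therefore choose a symmetric set $U_1$ with $0<\int_{U_1}\delta^+d\upsilon\le d'$. The test
\[
\psi_1=\max\big(\varphi+\delta^+\mathbf 1_{U_1},\,\mathbf 1_{\cC(x)}\big)
\]
has size $\alpha+d''$ with $0<d''\le2d'$. The integral of $\delta^-$ outside $\cC(x)$ is at least $3d/4$. So there is a symmetric set $U_2$, disjoint from $\cC(x)$, with $\int_{U_2}\delta^-d\upsilon=d''$. Put $\psi=\psi_1-\delta^-\mathbf 1_{U_2}$.

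This is an invariant test of size $\alpha$, and it is non-randomized if $\varphi$ is. It equals one on $\cC(x)$, and $\int|\psi-\varphi|\,d\upsilon\le\varepsilon$. By \eqref{eq:densbound} it is an $\varepsilon$-repair. Finally,
\[
\int(\psi-\varphi)f\,d\upsilon=\int(\psi-\varphi)(f-c)\,d\upsilon\ge\int_{U_1}\delta^+(f-c)\,d\upsilon-x\sup|f-c| ,
\]
which is positive for small $x$. Since both tests are invariant, $\psi$ is then better at $\rho_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Under Assumption~\ref{as:2} we have $q_\rho(p)>0$ for all $\rho\in[0,a]$ and $p\in\cS$. Gain functions are continuous on the compact set $\Omega=[0,a]\times\{\|\xi\|\le1\}$. By Proposition~\ref{prop:constr} with $K=(0,a)$, it suffices to find a gain function that is positive on $\Omega$, and even in the second case.

Lemmas~\ref{lem:div} and~\ref{lem:point} give a gain function $L_0$ that is positive at $\rho=\rho_*$, and even in the second case. With $H_i=H(\cdot,\cdot,s_i)$, define the even gain functions
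\[
L_1=H_1-H_2,\qquad L_2=H_1+H_2-2H_0 .
\]
By \eqref{eq:three} and the monotonicity and convexity of $H$, we have $L_2\ge0$ on $\Omega$, and $L_2>0$ for $\rho\notin\{0,\rho_*\}$.

If $\rho_*=0$, put $c_1=0$. Otherwise label $s_1,s_2$ so that $T_0(s_1)>T_0(s_2)$. By \eqref{eq:three} and continuity, $L_1>0$ for $\rho\in[0,\rho_*)$ and $L_1\ge0$ at $\rho_*$. Choose $c_1>0$ so large that $L_0+c_1L_1>0$ at $\rho=0$.

In either case $L_0+c_1L_1>0$ for $\rho\in\{0,\rho_*\}$. Thus $L_2$ is bounded away from zero on the compact set $\{L_0+c_1L_1\le0\}$. It follows that $L_0+c_1L_1+c_2L_2>0$ on $\Omega$ for large $c_2$.
\end{proof}

\subsection{The impossibility results}

\begin{proof}[Proof of Part 2 of Theorem~\ref{thm:exact}]
Let $B=B_{\rho_*}$, and let $\psi$ be a level $\alpha$ test that is no worse than $\varphi_B$ at $\rho_*$. Regard $\delta=\psi-\varphi_B$ as a function of $(b,z)$. For each $z$ the function $\delta(\cdot,z)$ does not change sign, and $\delta u\le0$. Let $\mathbb L=\spn(D_{\rho_*})\subseteq\R^k$.

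In Step~1 we specify a number $\tau>0$ and a centered nondegenerate Gaussian density $p$ on $\R^m$. With $\mathbf G\sim N(0,I_k)$ we put
\[
\bar\delta(\beta,z)=E\,\delta(\beta+\tau\mathbf G,z),\qquad
\ell(\beta)=\int|\bar\delta(\beta,z)|\min(1,|u(z)|)\,p(z)\,dz .
\]
Note that $|\bar\delta(\beta,z)|=E|\delta(\beta+\tau\mathbf G,z)|$. So $\delta=0$ almost everywhere as soon as $\ell$ has a zero.

\smallskip
\emph{Step 1: a basic inequality, valid for every rank.} Let first $\rho_*>0$. Put $A=A_{\rho_*}$ and $c=1-\kappa\rho_*$. Then $\rho_*u(z)=c\|z\|^2-z'Q_{\rho_*}z$, and $c>0$ because $u$ is indefinite. Let $p_0$ and $p$ be the densities of $N(0,I_m)$ and $N(0,cQ_{\rho_*}^{-1})$. For a constant $\lambda>0$,
\[
p-\lambda p_0=\big(1-\exp(-\rho_*u/(2c))\big)\,p .
\]
This function has the sign of $u$, and its modulus is at least a positive multiple of $\min(1,|u|)\,p$.

Under $(\beta,1,0)$ the vector $z$ has density $p_0$, and $b$ given $z$ is $N(\beta,I_k)$. Under $(\beta,c^{1/2},\rho_*)$ it has density $p$, and $b$ given $z$ is $N(\beta+Az,V)$ for a fixed matrix $V$. Choose $\tau^2\ge\max(1,\lambda_{\max}(V))$. We average the size inequality and the power inequality over Gaussian perturbations of $\beta$, with covariance matrices $(\tau^2-1)I_k$ and $\tau^2I_k-V$, respectively. This gives
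\[
\int\bar\delta(\beta,z)\,p_0(z)\,dz\le0\le\int\bar\delta(\beta+Az,z)\,p(z)\,dz .
\]
Therefore
\begin{equation}\label{eq:pw1}
\ell(\beta)\le C\int\bar\delta(\beta,z)(\lambda p_0-p)\,dz\le C\int\big[\bar\delta(\beta+Az,z)-\bar\delta(\beta,z)\big]p\,dz .
\end{equation}

Now let $\rho_*=0$, and take $\tau=1$ and $p=p_0$. The function $\rho\mapsto E_{\beta,\sigma,\rho}(\delta)$ is differentiable at $0$. Our hypotheses force its value there to be zero and its derivative to be nonnegative. Under the null hypothesis $(b,\|z\|)$ is complete and sufficient. Hence $\delta$ has conditional mean zero given $(b,\|z\|)$. For $\sigma=1$, twice the score for $\rho$ equals $u(z)+2(b-\beta)'D_0z$ plus a function of $(b,\|z\|)$. It follows that
\begin{equation}\label{eq:pw2}
\begin{aligned}
\ell(\beta)\le-E_{\beta,1,0}(\delta u)&\le2E_{\beta,1,0}\big(\delta\,(b-\beta)'D_0z\big)\\
&=2\int\nabla_\beta\bar\delta(\beta,z)'D_0z\;p\,dz .
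\end{aligned}
\end{equation}

If $r(\rho_*)=0$, these inequalities give $\ell=0$ and we are done. Otherwise let $h\ge0$ be a compactly supported Lipschitz function on $\mathbb L$. Multiply \eqref{eq:pw1} or \eqref{eq:pw2} by $h^2$ and integrate over $\mathbb L$. Since $Az$ and $D_0z$, respectively, lie in $\mathbb L$, a translation or an integration by parts yields
\begin{equation}\label{eq:blyth}
\int_{\mathbb L}h^2\ell\le C\int_{\mathbb L}\int|\bar\delta(\beta,z)|\,\Xi(\beta,z)\,p(z)\,dz\,d\beta .
\end{equation}
Here $\Xi=|h^2(\beta-Az)-h^2(\beta)|$ if $\rho_*>0$, and $\Xi=\|\nabla h^2(\beta)\|\,\|z\|$ if $\rho_*=0$.

\smallskip
\emph{Step 2: the mass near the boundary.} Let $\Psi(x)=x\log(3+1/x)$ for $x>0$. This function is increasing, and $\Psi(\lambda x)\le(1+\lambda)\Psi(x)$ for $\lambda>0$.

Let $\mathbf z\sim N(0,I_m)$. Since $u$ is indefinite, $u(\mathbf z)=\mathbf Y_1\mathbf Y_2+\mathbf Y_3$, where $(\mathbf Y_1,\mathbf Y_2)$ is a nondegenerate Gaussian pair independent of $\mathbf Y_3$. Conditioning on $\mathbf Y_1$ and $\mathbf Y_3$ gives
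\[
\Pr(|u(\mathbf z)|\le x)\le E\min(1,Cx/|\mathbf Y_1|)\le C\Psi(x).
\]
Restricting to the event $\|\mathbf z\|\le1$, we obtain $\upsilon(|u|\le x)\le C\Psi(x)$.

Put $\nu(z)=\|z\|(1+\|z\|)^2$ and $\mathsf m(\beta)=\int|\bar\delta(\beta,z)|\,\nu(z)p(z)\,dz$. We have $\min(1,\|z\|^2)\,|u(s)|\le C\min(1,|u(z)|)$. Also, $p\le C\tilde p$ for a spherical Gaussian density $\tilde p$. Split the integral defining $\mathsf m$ according to whether $\min(1,|u|)\ge x\nu$ or not, and use polar coordinates on the second part. For every $x>0$ this gives
\begin{equation}\label{eq:margin}
\mathsf m(\beta)\le\frac{\ell(\beta)}x+C\int\nu\,\Psi\Big(\frac{Cx\nu}{\min(1,\|z\|^2)}\Big)\tilde p\,dz\le\frac{\ell(\beta)}x+C\Psi(x).
\end{equation}

\smallskip
\emph{Step 3: dimension one or two.} For $j\ge2$ let
\[
h_j(\beta)=\Big(1-\frac{\log\log(3+\|\beta\|)}j\Big)_+,\qquad
g_j(\beta)=\frac1{j\,(3+\|\beta\|)\log(3+\|\beta\|)} .
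\]
Then $\|\nabla h_j\|\le g_j$ and $g_j(\beta-x)\le(1+\|x\|)^2g_j(\beta)$. Hence $|h_j(\beta-x)-h_j(\beta)|\le g_j(\beta)\|x\|(1+\|x\|)^2$. In both cases of \eqref{eq:blyth} we get
\[
\Xi\le C\big(h_jg_j\nu+g_j^2\nu^2\big).
\]
Since $\dim\mathbb L\le2$, polar coordinates give
\[
\int_{\mathbb L}g_j^2\le\frac C{j^2},\qquad
\int_{\{h_j>0\}}g_j^2\log(3+1/g_j)\le\frac{C(\log j+j)}{j^2}\le\frac Cj .
\]
For the second bound we used $\log(3+1/g_j)\le C[\log j+\log(3+\|\beta\|)]$, and the fact that $\log\log(3+x)$ is a primitive of $1/((3+x)\log(3+x))$.

Let $I_j=\int_{\mathbb L}h_j^2\ell$, which is finite. By \eqref{eq:blyth} there is a constant $C_1\ge1$ such that
\[
I_j\le C_1\int_{\mathbb L}h_jg_j\,\mathsf m+C/j^2 .
\]
Where $h_j>0$, apply \eqref{eq:margin} with $x=2C_1g_j/h_j$, noting that $x\ge g_j$. We obtain $I_j\le I_j/2+C/j$, so $I_j\to0$. Since $h_j\uparrow1$, the function $\ell$ vanishes almost everywhere on $\mathbb L$. In particular it has a zero.
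\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonunif}]
We keep the notation of the preceding proof, which did not use Assumption~\ref{as:1}. By that proof we may assume $r=r(\rho_*)\ge3$. In both cases the right-hand side of \eqref{eq:blyth} is at most $C\int_{\mathbb L}\|\nabla h^2\|$. Taking $h=(1-\|\beta\|/j)_+$ gives $j^r\inf\ell\le Cj^{r-1}$ for all $j$. So $\ell(\beta_j)\to0$ for some sequence $\beta_j$.

Thus the bounded functions $(b,z)\mapsto|\delta(\beta_j+b,z)|$ tend to zero in $L^1$ of a finite measure that is equivalent to Lebesgue measure. They then tend to zero in $L^1$ of every absolutely continuous probability measure. Apply this to the law of $(b,z)$ under $(0,\sigma,\rho)$.
\end{proof}

\section{Proofs for results in Section~\ref{sec:ex}}\label{app:ex}

We identify $\R^m$ with $\spn(X)^\perp$ by means of $C_X$, and regard $T_\rho$ as a quadratic form on this space. By \eqref{eq:block} and \eqref{eq:quad}, for $\rho\in[0,a]$ and $y\in\spn(X)^\perp$,
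\begin{equation}\label{eq:T}
\begin{gathered}
T_\rho(y)=y'My-\rho\,y'Ny+\rho\,x_\rho'\big(X'\Sigma^{-1}(\rho)X\big)^{-1}x_\rho,\\
x_\rho=X'(M-\rho N)y,
\end{gathered}
\end{equation}
and $r(\rho)$ is the rank of $y\mapsto x_\rho$. We treat the two models in parallel by setting
\[
\begin{array}{lll}
\text{spatial:}&(M_1,\dots,M_d)=(I_n,M,N),&\cW=\spn(X,MX,NX),\\
\text{AR(1):}&(M_1,\dots,M_d)=(I_n,M),&\cW=\spn(X,MX,J).
\end{array}
\]
Let $\cU=\cW^\perp$. For a subspace $\cY$ write $\cY^+=\sum_iM_i\cY$, and call $\cY$ \emph{free} if $\dim\cY^+=d\dim\cY$. Subspaces of free spaces are free. Condition~\eqref{eq:rank} says that there is a free plane $\cY$ with $\cY^+\cap\cW=\{0\}$.

\begin{lemma}\label{lem:free}
\begin{enumerate}
\item If there is a free subspace of dimension at least $\dim\cW+2$, then there is a free plane $\cY$ with $\cY^+\cap\cW=\{0\}$.
\item If such a plane exists, then $m\ge4$, and for every test $\varphi_B$ there is an $s_0\in\cS$ such that $\Pi_{\cU}M_1s_0,\dots,\Pi_{\cU}M_ds_0$ are linearly independent.
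\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\cY$ be free, and suppose that $0\ne\sum_iM_iy_i\in\cW$ with $y_i\in\cY$. This representation is unique. Pass to a hyperplane of $\cY$ that omits a nonzero $y_i$. This lowers $\dim(\cY^+\cap\cW)$ by at least one. After at most $\dim\cW$ such steps the intersection is trivial, and at least two dimensions remain.

2. Project a basis of $\cY$ onto $\spn(X)^\perp$, and call the results $y_1,y_2$. Since $\spn(X)^+\subseteq\cW$, the $2d$ vectors $\Pi_{\cU}M_iy_j$ are linearly independent. In particular $m\ge2d$. Choose $n\times d$ matrices $U_1,U_2$ with columns in $\cU$ such that $U_l'(M_1y_j,\dots,M_dy_j)$ equals $I_d$ for $l=j$ and $0$ otherwise. The homogeneous polynomials $P_l(y)=\det\big(U_l'(M_1y,\dots,M_dy)\big)$ then satisfy $P_l(x_1y_1+x_2y_2)=x_l^d$.

Suppose that both polynomials vanish on $\cS$. By Lemma~\ref{lem:div}, the quadratic form $u(x_1y_1+x_2y_2)$ then divides both $x_1^d$ and $x_2^d$, which is impossible. Hence $P_l(s_0)\ne0$ for some $l$ and some $s_0\in\cS$.
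\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Let $\iota_1,\dots,\iota_n$ be the standard basis of $\R^n$. In the AR(1) model $\dim\cW\le2k+2$, and the span of $\iota_1,\iota_3,\dots,\iota_{4k+7}$ is free of dimension $2k+4$. So Part~2 of Lemma~\ref{lem:free} applies in both models. By \eqref{eq:T},
\begin{equation}\label{eq:proj}
\Pi_{\cU}B_\rho y=\Pi_{\cU}(M-\rho N)y\qquad\text{for }y\in\spn(X)^\perp,
\end{equation}
and $\Pi_{\cU}N=\Pi_{\cU}$ in the AR(1) model. Evaluating \eqref{eq:proj} at a point where the vectors $\Pi_{\cU}M_iy$ are independent shows that $B_\rho$ is never a multiple of the identity. Thus every $\rho_*$ is a target.

In Part~1, (b) obviously implies (c), and (c) implies (a) by Theorem~\ref{thm:exact}. By Theorem~\ref{thm:dom}, it remains to derive from (a) the three-point property at $\rho_*$. Take $s_0$ from Lemma~\ref{lem:free}.

\smallskip
\emph{Spatial error model.} On the affine space $s_0+\cU$ every $x_\rho$ is constant. On this space the map $y\mapsto(y'y,\,y'My,\,y'Ny)$ is a submersion at $s_0$. For small $\epsilon>0$ the space therefore contains unit vectors $s_1,s_2$ close to $s_0$ with
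\[
s_{1,2}'Ms_{1,2}=s_0'Ms_0\pm\epsilon\rho_*,\qquad s_{1,2}'Ns_{1,2}=s_0'Ns_0\pm\epsilon .
\]
By \eqref{eq:T}, $T_\rho(s_{1,2})=T_\rho(s_0)\pm\epsilon(\rho_*-\rho)$ for all $\rho$. In particular $s_1$ and $s_2$ lie on the boundary of the rejection region. Being close to $s_0$, they belong to $\cS$. So \eqref{eq:three} holds.

\smallskip
\emph{AR(1) model.} On $\spn(X)^\perp$ define the linear map $\Lambda y=(X'My,Jy)$. Its kernel is $\cU$, and its rank is $\rank(X,MX,J)-k$. The vector $x_\rho=X'(M+\rho J)y$ is a linear function of $\Lambda y$, so $\rank\Lambda\ge r(\rho)$. Hence $\rank\Lambda\ge3$ under (a), and also under the hypothesis of Part~2. We treat these two cases together.

The points $s_0$ allowed by Lemma~\ref{lem:free} form a nonempty open subset of the $(m-2)$-dimensional manifold $\cS$. Since $\dim\cU\le m-3$, we may assume $\Lambda s_0\ne0$.

By \eqref{eq:T}, $T_\rho(y)=y'My-\rho\|y\|^2+h_\rho(y)$, where
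\[
h_\rho(y)=\rho\,y'Jy+\rho\,x_\rho'\big(X'\Sigma^{-1}(\rho)X\big)^{-1}x_\rho
\]
is a quadratic form in $\Lambda y$. We claim that, if $\Lambda y\ne0$, then $\rho\mapsto h_\rho(y)$ is strictly increasing on $[0,1]$. First, $Jy$ and $x_\rho$ cannot both vanish, so $h_\rho(y)>0=h_0(y)$ for $\rho>0$. Second, for $\rho>0$, completing the square gives
\[
h_\rho(y)=\max_{\theta\in\R^k}\Big\{-(\rho+\rho^{-1})\|\theta\|^2+2\theta'X'My+\theta'X'MX\theta+\rho\|J(y+X\theta)\|^2\Big\}.
\]
The maximizer is $\theta=\rho(X'\Sigma^{-1}(\rho)X)^{-1}x_\rho$, so $\theta\ne0$ or $Jy\ne0$. For this fixed $\theta$, the expression in braces is therefore strictly increasing in $\rho\in(0,1]$. The claim follows.

Put $c=h_{\rho_*}(s_0)$ for the test that is optimal at $\rho_*$. For the Durbin-Watson test put $c=s_0'Js_0$, which lies in $[0,h_1(s_0)]$, and define $\rho_*\in[0,1]$ by $h_{\rho_*}(s_0)=c$.

The functions $y'y$ and $y'My$ have independent derivatives at $s_0$ along $\ker\Lambda$. Hence $y\mapsto(y'y,\,y'My,\,\Lambda y)$ is a submersion at $s_0$ into the product of $\R^2$ and the range of $\Lambda$. For small $\epsilon>0$ we find unit vectors $s_1,s_2$ close to $s_0$ with
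\[
\Lambda s_{1,2}=(1\pm\epsilon)^{1/2}\Lambda s_0,\qquad s_{1,2}'Ms_{1,2}=s_0'Ms_0\mp\epsilon c .
\]
By the choice of $c$, the test statistic takes the same value at $s_0$, $s_1$ and $s_2$. Hence $s_1,s_2\in\cS$. Moreover,
\[
T_\rho(s_{1,2})=T_\rho(s_0)\pm\epsilon\big(h_\rho(s_0)-h_{\rho_*}(s_0)\big).
\]
By strict monotonicity, \eqref{eq:three} holds. This completes Part~1.

For Part~2 we check the remaining hypothesis of Theorem~\ref{thm:dom}. Let $B$ be the matrix of the Durbin-Watson test. If $B_{\rho_*}$ is not a linear combination of $I_m$ and $B$, that theorem gives an invariant dominating repair. Suppose instead that $B_{\rho_*}=c_0I_m+c_1B$. Evaluating \eqref{eq:proj} at $s_0$ gives $c_0=-\rho_*$ and $c_1=1$. Thus $h_{\rho_*}(y)=y'Jy$ on $\spn(X)^\perp$.

As $\rank\Lambda\ge3$ and $\rank J=2$, some $y$ satisfies $Jy=0$ and $\Lambda y\ne0$. For this $y$ we have $h_{\rho_*}(y)=0$, which forces $\rho_*=0$. Then $J$ vanishes on $\spn(X)^\perp$, that is, $\spn(J)\subseteq\spn(X)$. In this case $r(0)=\rank\Lambda\ge3$, and Theorem~\ref{thm:dom} applies again.
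\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gen}]
All assertions depend on $X$ only through its span, so the normalization $X'X=I_k$ plays no role. Note that $r(\rho)=\rank(X,(M-\rho N)X)-k$.

1. The first claim is Part~1 of Lemma~\ref{lem:free}, because $\dim\cW\le3k$. If $j_*\ge k+2$, some maximal minor of $(X,MX,NX,Y,MY,NY)$ is a nonzero polynomial in $(X,Y)$. By Fubini's theorem, for almost every $X$ this matrix has full column rank for some $Y$. This gives \eqref{eq:rank} and $r(\cdot)\equiv k$. For symmetric $W$, take eigenvectors belonging to $3j$ distinct eigenvalues and divide them into triples. Let the columns of $Z$ be the sums of these triples. By Vandermonde's determinant, $(Z,2WZ,W^2Z)$ has rank $3j$.

2. The matrix $(X,MX,\iota_1,\iota_n)$ has full column rank for $X=(\iota_2,\iota_4,\dots,\iota_{2k})$, and hence for almost every $X$. For such $X$, the matrix $(X,(M+\rho J)X)$ has rank $2k$ for every $\rho$.
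\end{proof}

\end{document}
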